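# The driving measure of quantum Loewner evolution and of DLA on a random planar map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Loewner evolution (QLE) is the conjectured scaling limit of growth models on random planar maps. Miller and Sheffield constructed it in capacity time and showed that it is driven by a Gaussian multiplicative chaos. Ang and Mithal constructed it in quantum natural time and left open whether this version obeys the same equation. We prove that it does for $\eta=3/\gamma^2-1/2$ and every $\gamma\in(1,2)$, and we compute the time change.

Assuming a quenched invariance principle for simple random walk, we also prove that diffusion-limited aggregation (DLA) on the infinite spanning-tree-weighted map is tight, and that every subsequential limit solves the QLE$(2,1)$ equation. The proofs combine the reshuffling relation between DLA and loop-erased random walk with a transport equation for boundary length.

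## 1 Introduction

QLE$(\gamma^2,\eta)$ is a growth process on a $\gamma$-Liouville quantum gravity surface. It was proposed in [MS] as the limit of the dielectric breakdown model with parameter $\eta$, where $\eta=1$ is DLA. Its defining feature is an equation: the Loewner driving measure is an exponential of the boundary values of the field.

Fix $\gamma\in(1,2)$, $\kappa=\gamma^2$ and $Q=2/\gamma+\gamma/2$. Let $X$ be the free-boundary Gaussian free field (GFF) on $\mathbb D$ with mean zero on $\mathbb T=\partial\mathbb D$. For a field $\phi$ of this type and $|a|<1$, let $M^a_\phi=\lim_{\epsilon\to0}\epsilon^{a^2}e^{a\phi_\epsilon(\theta)}d\theta$, where $\phi_\epsilon$ is the semicircle average. We use three of these measures:
$$\mu_\phi=M^{\gamma/2}_\phi,\qquad \sigma_\phi=M_\phi^{\gamma/2-1/\gamma},\qquad \nu_\phi=M_\phi^{-1/\gamma}.$$
The first is quantum length. The last exists because $\gamma>1$.

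Put $\alpha_\pm=Q\pm1/\gamma$. Let $\mathrm{LF}^\pm$ be the law of $X-\alpha_\pm\log|z|+c$, where $c$ has the infinite law $e^{\pm c/\gamma}dc$. Weighting $\mathrm{LF}^\pm$ by the total mass $|\sigma_\phi|$ and conditioning on $|\mu_\phi|=\ell$ gives a probability measure $P^\pm_\ell$.

**Definition 1.1 (QLE equation).** Let $F_t$ be conformal maps from $\mathbb D$ onto decreasing domains, with $F_t(0)$ fixed. The chain has *driving measure* $\Theta$ if
$$F_t(z)-F_s(z)=-\int_{(s,t]\times\mathbb T}zF_r'(z)\frac{e^{iu}+z}{e^{iu}-z}\,\Theta(dr,du).\tag{1.1}$$
Given a field $h$, put $\phi_t=h\circ F_t+Q\log|F_t'|$. The chain *solves the QLE equation* if
$$\Theta(dt,du)=\frac{2}{4-\gamma^2}\,\frac{\nu_{\phi_t}(du)}{|\sigma_{\phi_t}|}\,dt.\tag{1.2}$$

In capacity time, (1.2) says that the driving measure is $\nu_{\phi_t}/|\nu_{\phi_t}|$. This is the relation defining the QLE$(\gamma^2,3/\gamma^2-1/2)$ dynamics in [MS], where it is proved for a construction carried out in capacity time. Discrete models run on a different clock, the number of particles. The matching continuum construction is due to Ang and Mithal [AM].

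**Definition 1.2 ($\delta$-QLE).** Sample $h$ from $P_1^-$. Choose a boundary point according to $\sigma_h$, and run radial SLE$_\kappa$ from it towards $0$ for $\delta$ units of quantum length. Repeat in the slit domain with the current field $\phi_t$, until $0$ is reached. Normalize $F_t$ by $F_t(0)=0$ and $F_t'(0)>0$, and set $F_t\equiv0$ after termination.

*Quantum natural time QLE* is a subsequential limit as $\delta\to0$. Ang and Mithal determine its phases and Markov properties. They point out in [AM, Section 1.2] that proving the QLE dynamics for it seems challenging. Our first result solves this problem for all parameters with $\eta=3/\gamma^2-1/2$ at which both constructions are nontrivial.

**Theorem 1.3.** *Let $\gamma\in(1,2)$. Let $(h,(F_t)_{t\in\mathbb Q_+})$ be a limit in law of $\delta$-QLE along a sequence $\delta\to0$, and let $\mathcal S=\sup\{t:F_t\not\equiv0\}$. Almost surely, $(F_t)_{t<\mathcal S}$ extends to a continuous Loewner chain which solves (1.2).*

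*The hulls are local. That is, given $t<\mathcal S$, the zero-boundary part of $\phi_t$ is a GFF independent of the maps $F_s$ and of the boundary values of $\phi_s$, $s\le t$.*

Our second result concerns DLA itself, and has $\gamma=\sqrt2$.

**Definition 1.4 (Embedded DLA).** Let $M$ be the local limit of planar maps weighted by their number of spanning trees, rooted at a uniform vertex. As in [HY], delete faces of degree one, collapse faces of degree two, and regard the other faces as regular polygons. Uniformize the resulting surface onto $\mathbb C$, with the root at $0$. Scale so that the smallest centered disk containing $m^2$ vertices is $\mathbb D$, and rotate by an independent uniform angle. Let $\mathcal A^m$ give mass $m^{-2}$ to each vertex.

DLA starts from the root and repeatedly adds an edge sampled from harmonic measure from $\infty$. The walk involved chooses uniformly among incident half-edges. Draw each new edge at constant speed in time $1/m$. Let $F^m_t(z)=e^{\tau^m_t}/z+O(1)$ map $\mathbb D$ onto the complement of the cluster at time $t$.

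**Assumption 1.5.** For each $R$, stop the embedded walk and Brownian motion on leaving $B_R(0)$. The Prokhorov distance between their laws given $M$, as curves modulo parametrization, tends to $0$ in probability as $m\to\infty$. This holds uniformly over starting vertices in $B_R(0)$.

**Theorem 1.6.** *Suppose Assumption 1.5 holds. Every sequence $m\to\infty$ has a subsequence along which $(\mathcal A^m,(F^m_t)_{t>0})$ converges in law to $(\mathcal A_h,(F_t)_{t>0})$, locally uniformly in $t$. Here $\mathcal A_h$ is the area measure of a $\sqrt2$-quantum cone $h$. Each $\phi_t$ has law $P^+_{2t}$, and almost surely*
$$\Theta(dt,du)=\frac1{2\pi}\,e^{-\phi_t(u)/\sqrt2}\,du\,dt,$$
*where the exponential means $\nu_{\phi_t}$. This is the QLE$(2,1)$ equation.*

Convergence of this model to QLE$(2,1)$ was conjectured in [MS] and [AM]. Gwynne and Pfeffer [GP] found its growth exponent, and Mithal [Mi] bounds its internal diameter under invariance principles. We know of no earlier derivation of the QLE equation from DLA.

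Theorem 1.3 is unconditional, but Theorem 1.6 falls short of the full conjecture in two ways.

- We do not prove Assumption 1.5. Holden [H] proves the analogous statement for Tutte-embedded disk maps and the walk that ignores edge multiplicities. The preprint [O] proves convergence of our walk on spherical maps. We have no reference for the exact form needed here.
- We prove neither uniqueness nor locality of the DLA limit. Uniqueness is open for both continuum constructions of QLE$(2,1)$ as well.

### 1.1 Tool 1: reshuffling, one step at a time

Cutting $M$ along $k$ steps of DLA, or along $k$ steps of loop-erased random walk (LERW), gives the same law. This goes back to [MS, Section 2]. It is the key to [GP], where it transfers distance estimates at a fixed time.

We keep track of the next particle too. Then every sum over steps of a function of one step has the same mean for DLA and for LERW. Capacity is such a sum, so (1.2) holds on average. The same reasoning compares $\delta$-QLE with SLE.

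### 1.2 Tool 2: transport of boundary length

Averages are not enough, since SLE has the same averages and is driven by a point mass. What distinguishes the reshuffled processes is that new length is spread over the circle according to $\sigma$.

We test the evolution of $\mu$ against $\epsilon\int\log\mu([y-\epsilon,y+\epsilon])\,dy$, which tends to zero. New length contributes the local ratio $\sigma/\mu$, which converges to $\nu$. The motion of old length contributes a multiple of $\Theta$. Balancing the two gives (1.2).

### 1.3 Outline

Section 2 gives the transport equation and the law of the field seen by SLE. Section 3 deduces both theorems from a rigidity statement, Theorem 3.1. Section 4 reduces that statement to two propositions about chaos measures, which are proved in Section 5. Section 6 lists open problems.

### 1.4 Basic notation and terminology

We identify $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$ and put $v(\theta)=\cot(\theta/2)$. We fix $p$ with $1<p<\min(\gamma^2,4/\gamma^2)$. The *intensity* of a random measure is its mean.

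The measure $\mu_\phi$ determines the boundary values of $\phi$ [BSS, V]. So we may write $\sigma_\mu$ and $\nu_\mu$, and view laws of fields as laws of their length measures.

A *cylinder function* has the form $\Psi(\mu)=f(\mu(\psi_1),\dots,\mu(\psi_j))$ with $f$ and the $\psi_i$ smooth. We put $D\Psi(\mu;\theta)=\sum_i\partial_if\cdot\psi_i(\theta)$.

## 2 Two key properties of growth by slits

### 2.1 The transport equation

All our approximating processes grow simple curves one after another. Each unit of time adds unit length to both sides of the current curve. Let $\mu_t$ be the pullback of boundary length by $F_t$, let $u_t$ be the preimage of the tip, and let $\tau_t$ be the capacity time. The driving measure is $\delta_{u_t}\,d\tau_t$.

Boundary points move by $d\theta=v(\theta-u_t)\,d\tau_t$. If two of them lie at angles $0<x<x'<2\pi$ from the tip, their gap therefore decreases:
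$$d(x'-x)=-|v(x)-v(x')|\,d\tau_t.\tag{2.1}$$
Compare each point with one that stays away from the tip. This bounds $\int|v(\theta_t-u_t)|\,d\tau_t$ uniformly over points, on compact time intervals within one curve. By Fubini's theorem, for smooth $\psi$,
$$d\mu_t(\psi)=2\psi(u_t)\,dt+\mu_t\big(\psi'\,v(\cdot-u_t)\big)\,d\tau_t.\tag{2.2}$$

Define the occupation measures $O_{\rm len}=\int\delta_{(\mu_t,u_t)}dt$ and $O_{\rm cap}=\int\delta_{(\mu_t,u_t)}d\tau_t$, and put
$$S\Psi(\mu,u)=2D\Psi(\mu;u),\qquad T\Psi(\mu,u)=\int\partial_\theta D\Psi(\mu;\theta)\,v(\theta-u)\,\mu(d\theta).$$
If $\Psi(\mu_t)$ vanishes at the start and at the end of the process, the chain rule gives
$$\int S\Psi\,dO_{\rm len}+\int T\Psi\,dO_{\rm cap}=0.\tag{2.3}$$

### 2.2 SLE in two time parametrizations

Define measures on pairs $(\phi,u)$ by
$$\mathbf P^\pm_{\rm cap}=\frac\gamma{2\pi}\,\nu_\phi(du)\,\mathrm{LF}^\pm(d\phi),\qquad \mathbf P^\pm_{\rm len}=\frac{4-\kappa}2\cdot\frac\gamma{2\pi}\,\sigma_\phi(du)\,\mathrm{LF}^\pm(d\phi).$$
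By Girsanov's theorem, under $\mathbf P_{\rm cap}^\pm$ the angle $u$ is uniform. After rotating it to $0$,
$$\phi=X+\tfrac2\gamma\log|z-1|-\alpha_\pm\log|z|+c,\qquad \mu_\phi(d\theta)=e^{\gamma c/2}|e^{i\theta}-1|\,\mu_X(d\theta),\tag{2.4}$$
where $c$ has law $\gamma e^{(\pm1-1)c/\gamma}dc$.

**Proposition 2.1.**

*(a) Cut a rotation-invariant embedding of an $\alpha_-$-quantum cone along an independent whole-plane SLE$_\kappa$, parametrized by quantum length. Then $\mathbb E\int\delta_{(\phi_t,u_t)}d\tau_t=\mathbf P^+_{\rm cap}$ and $\mathbb E\int\delta_{(\phi_t,u_t)}dt=\mathbf P^+_{\rm len}$. For each $t$, $\phi_t$ has law $P^+_{2t}$, $\mu_t=\mu_{\phi_t}$, and the conditional law of $u_t$ given $\phi_t$ is proportional to $\sigma_{\phi_t}$.*

*(b) Consider instead a field of law $P_1^-$ and a radial SLE$_\kappa$ started from a point sampled from $\sigma$. The two intensities are a constant times the restrictions of $\mathbf P^-_{\rm cap}$ and $\mathbf P^-_{\rm len}$ to $\{|\mu|>1\}$. Given survival to time $t$, the last sentence of (a) holds with $P^-_{1+2t}$.*

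The fixed-time part of (b) is the radial zipper of [AM], which builds on [AY]. We need both clocks, so we give a proof.

*Proof. Step 1: capacity time.* The reverse radial coupling [MS, Section 5] says that the field (2.4) with $\alpha_+$, modulo constants, is invariant under cutting along an independent radial SLE$_\kappa$ for a fixed capacity time. Invert the disk, rescale, and let this time tend to infinity. We find that cutting $h^{\mathbb C}-\alpha_-\log|z|$ along whole-plane SLE$_\kappa$ up to capacity time $0$ gives (2.4) modulo constants. Here $h^{\mathbb C}$ is a whole-plane GFF.

The radial part of the cone is a Brownian motion with drift $Q-\alpha_-=1/\gamma$, whose occupation density is $\gamma$. Hence, under $d\tau\otimes\mathbb P$, the field $h(e^\tau\cdot)+Q\tau$ has the law of $h^{\mathbb C}-\alpha_-\log|z|+c$ with $c\sim\gamma\,dc$. Scale invariance of SLE now gives the first identity. In particular,
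$$\mathbb E[\tau_t-\tau_s]=2\log(t/s).$$

*Step 2: quantum time.* Rotate the tip to $0$. Let $G(\phi,\mu)$ be bounded and continuous, and zero unless $|\mu|\in[2t_0,2t_1]$. We compute the limit of
$$I_\epsilon=\epsilon^{-2}\int G\cdot\mu((0,\epsilon))\,d\mathbf P^+_{\rm cap}$$
in two ways.

First, (2.4) and Girsanov's theorem give
$$I_\epsilon=\gamma\epsilon^{-2}\int_0^\epsilon|e^{i\theta}-1|\int e^{\gamma c/2}\,\mathbb E[G(\phi^\theta+c)]\,dc\,d\theta,$$
where $\phi^\theta=X-\alpha_+\log|z|+\frac2\gamma\log|z-1|-\gamma\log|z-e^{i\theta}|$. As $\theta\to0$, this field and its length measure converge in probability, since $\gamma<Q$. The integral over $c$ is dominated by a constant times the inverse mass of a fixed arc away from $0$. Thus $I_\epsilon\to(4-\kappa)^{-1}\int G\,d\mathbf P^+_{\rm len}$.

Second, follow the two sides of the point created at time $\rho$. Given $h$ and the curve up to that time, their angles from the tip are diffusions with generator $\mathcal L=\frac\kappa2\partial^2+v\,\partial$, started from $0$ and $2\pi$. The invariant density is proportional to $s(x)=\sin^{4/\kappa}(x/2)$. It gives $(0,\epsilon)$ a mass $\pi_\epsilon=o(\epsilon^2)$. Define $f_\epsilon(0)=0$ and
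$$f_\epsilon'(x)=\frac{2}{\kappa s(x)}\int_0^x\epsilon^{-2}(1_{(0,\epsilon)}-\pi_\epsilon)\,s.$$
Then $\mathcal Lf_\epsilon=\epsilon^{-2}(1_{(0,\epsilon)}-\pi_\epsilon)$. Direct integration shows that $f_\epsilon\to(4-\kappa)^{-1}$ boundedly on $(0,2\pi]$.

Apply Dynkin's formula up to any stopping time in $(\tau_\rho,\tau_{t_1}]$. The expected time that the first diffusion spends in $(0,\epsilon)$, divided by $\epsilon^2$, tends to $(4-\kappa)^{-1}$. For the second diffusion the limit is $0$. These limits also hold conditionally on time $\rho$, and they do not depend on the stopping time.

Stopping when $G$ has changed by a small amount, we see that the point $\rho$ contributes $(4-\kappa)^{-1}\mathbb E\,G(\phi_\rho,\mu_\rho)$ in the limit. Its contribution is bounded by $C(1+\log(t_1/\rho))$, which is integrable. So $I_\epsilon\to(4-\kappa)^{-1}\mathbb E\int G\,dt$.

This proves the second identity. The fixed-time statement follows by scaling, since adding a constant to the cone preserves its law up to dilation.

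*Step 3: finite volume.* We change the insertion at $0$, as in [ARS]. By the Markov property at time $1/2$, part (a) gives (b) with the sign $+$.

For a smooth Jordan curve $J$ around $0$, let $\omega_J$ be its harmonic measure from $0$ and $R_J$ its conformal radius. Put
$$D_J=\exp\big(-\tfrac2\gamma[(\phi,\omega_J)+Q\log R_J]\big).$$
This quantity is invariant under changes of coordinates fixing $0$.

Suppose $J'$ lies inside $J$. Given the field outside $J$, the bracket changes by a Gaussian variable with variance $b=\log(R_J/R_{J'})$ and mean $b/\gamma$. So $D_J$ is a martingale as $J$ shrinks. Also, weighting by $D_{r\mathbb T}$ turns $\mathrm{LF}^+$ into $\mathrm{LF}^-$ outside $r\mathbb D$.

Consider the filtration generated by the curve and the field outside $F(r\mathbb D)$, in capacity time. On it, the density of the $-$ process with respect to the $+$ process is a constant times $D_{r\mathbb T}$ evaluated at the current field. Optional stopping, integration in time and $r\to0$ give (b). ∎

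## 3 Proof of the main results conditional on a rigidity theorem

### 3.1 The rigidity theorem

Fix a sign and a large integer $N=N(\gamma)$. Let $\mathcal M$ be the space of nonzero finite measures on $\mathbb T$ whose support has at least $N$ points. For the sign $-$, we also require $|\mu|>1$. This space is locally compact. By Lemma 4.1 below, $\int|v(\theta-u)|\,\mu(d\theta)$ and the constant $1$ are $\mathbf P_{\rm cap}$-integrable over compact subsets of $\mathcal M\times\mathbb T$.

**Theorem 3.1.** *Let $O_{\rm len},O_{\r m cap}$ be random Radon measures on $\mathcal M\times\mathbb T$ satisfying the following conditions.*

*(i) Their intensities are at most constant multiples of $\mathbf P_{\rm len}$ and $\mathbf P_{\rm cap}$.*

*(ii) Almost surely $O_{\rm len}(d\mu,du)=O_{\rm len}(d\mu)\,\sigma_\mu(du)/|\sigma_\mu|$.*

*(iii) For each cylinder function with compact support in $\mathcal M$, (2.3) holds almost surely.*

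*Then almost surely*
$$O_{\rm cap}(d\mu,du)=\frac2{4-\kappa}\,\frac{\nu_\mu(du)}{|\sigma_\mu|}\,O_{\rm len}(d\mu).$$

We apply this to vague limits of the occupation measures $O^n$ of approximating processes. We pass to subsequences and use Skorokhod couplings without comment.

The only discontinuity in (2.3) is the pole of $v$. Given (i), condition (iii) therefore passes to the limit if, for every compact $\mathcal K\subset\mathcal M$,
$$\lim_{r\to0}\limsup_n\ \mathbb E\int 1_{\mathcal K}(\mu)\int_{|\theta-u|<r}|v(\theta-u)|\,\mu(d\theta)\,dO^n_{\rm cap}=0.\tag{3.1}$$

To deduce (1.2), we need two more facts.

- **(A)** On compact time intervals within the lifetime, no capacity escapes from $\mathcal M$.
- **(B)** For each $t$, we have $\mu^n_t\to\mu_{\phi_t}$ in probability.

Indeed, $t$ is a function of $|\mu|$. By (A), the driving measures converge to the projection $\Theta$ of $O_{\rm cap}$ onto $(t,u)$. Theorem 3.1 shows that its time marginal is absolutely continuous. Hence the capacities and the conformal maps converge locally uniformly in time, and (1.1) passes to the limit. Finally, (B) gives $O_{\rm len}(d\mu)=\int\delta_{\mu_{\phi_t}}dt$, and (1.2) follows.

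### 3.2 Proof of Theorem 1.3

By Proposition 2.1(b), resampling the tip from $\sigma$ does not change the joint law of the field and the tip. By induction, each block $[k\delta,(k+1)\delta]$ of $\delta$-QLE, viewed in the current disk coordinate, has the same law as the corresponding block of SLE.

So $O^\delta_{\rm len}$ and $O^\delta_{\rm cap}$ have exactly the intensities in Proposition 2.1(b). This gives tightness, (3.1), and, by Fatou's lemma, condition (i).

Identity (2.3) holds before the limit. Indeed, the process spends finite capacity time in the support of $\Psi$, while $\tau_t\to\infty$ at termination. So $\Psi(\mu_t)=0$ at times arbitrarily close to the end. This proves (iii).

For (ii), let $\zeta$ and $\chi$ be continuous, with $\zeta$ compactly supported. By continuity of SLE and the equality of block laws, $\int\zeta(\mu)\chi(u)\,dO^\delta_{\rm len}$ differs by $o(1)$ in probability from
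$$\delta\sum_k\zeta(\mu_{k\delta})\chi(u_{k\delta}).$$
Replacing $\chi(u_{k\delta})$ by its conditional mean $\sigma_\mu(\chi)/|\sigma_\mu|$ changes the sum by a martingale of variance $O(\delta)$. This conditional mean is a bounded function of $\mu/|\mu|$, whose law given survival is fixed. Approximating it in $L^1$ by continuous functions proves (ii).

For (A), let $W_t$ be the $\phi_t$-area of $\{1/4<|z|<1/2\}$. Integrating over $c$ in (2.4) shows that $\mathbf P^-_{\rm cap}[W\ge1/K]$ is a constant times a moment of order $2/\gamma^2$ of the area of that annulus. This moment is finite. So the measures $1_{\{W\geq1/K\}}O^\delta_{\rm cap}$ have one fixed finite intensity, and lose no mass.

While $\tau_t\le A$, the image of the annulus contains a disk of radius $c(A)>0$ inside $\frac12\mathbb D$, by the Koebe and Schwarz theorems. Thus $W_t\ge1/K$ at all such times, with high probability for large $K$. This proves (A).

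For (B), note that $W_t$ is at most the $h$-area of $B_{2e^{-\tau_t}}(0)$. Given survival, $W_t$ is positive and its law does not depend on $\delta$. So $\tau_t$ is tight on the survival event, and the survival events converge. On these events $\phi^\delta_t\to\phi_t$ as distributions, and the laws are all equal. By Lusin's theorem, every measurable function of $\phi^\delta_t$ converges in probability. This gives (B), and hence (1.2).

It remains to check locality. In $\delta$-QLE, the curves are sampled independently of the field, and their starting points and stopping times are functions of boundary values. The strong Markov property of the GFF, applied block by block, gives the asserted independence. It passes to the limit because boundary values are measurable functions of the fields. ∎

### 3.3 Proof of Theorem 1.6

Here $\gamma=\sqrt2$, so $\alpha_-=\gamma$ and $\sigma$ is Lebesgue measure. We draw the LERW from the root to $\infty$ in the same way as DLA. Fix $0<t_0<t_1$.

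*Step 1: reshuffling.* For each $k$, the map cut along the first $k$ edges, with the next edge marked, has the same law for DLA and LERW. We recall the argument of [GP, Lemmas 2.3–2.5] in this form.

Take a uniform map with $n$ edges, a spanning tree, and two vertices $x,w$ at tree distance greater than $k$. Cut along the first $k$ edges of the branch from $x$ to $w$. This is a bijection onto maps with simple boundary of length $2k$, a wired spanning tree, and an interior vertex $w$. The inverse glues the boundary to itself, starting where the branch from $w$ meets it.

Given the cut map and $w$, the wired tree is therefore uniform. By Wilson's algorithm, the next edge has the harmonic law from $w$. As $n\to\infty$, this becomes harmonic measure from $\infty$ [GP, Lemma 2.5]. DLA uses the same rule, so the claim follows by induction.

Cutting changes no face, so the cut Riemann surface is a function of the cut map. Consequently, during each step, $\mu_t$, $u_t$, the increment of $\tau_t$, and the pullback of $\mathcal A^m$ have the same joint law for both processes.

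*Step 2: the limit of LERW.* We use [HY, Theorem 1.7] with $n=4m^2$. It says that the following hold jointly.

- The measure $\mathcal A^m$ converges to the area measure of a $\sqrt2$-quantum cone.
- The Peano curve of the spanning tree converges locally uniformly to an independent space-filling SLE$_8$.
- The contour walk, divided by $m$, converges to the boundary length process $(L,R)$.
- The largest diameter of a face meeting a given disk tends to zero.

Rooting at a uniform vertex amounts to conditioning on one step of the contour walk, and does not affect these limits.

The $k$th vertex of LERW is visited when the first coordinate of the contour walk first hits $-k$. In the continuum, all times at which $L$ equals its running infimum $-t$ give the same point. These points trace a whole-plane SLE$_2$ parametrized by quantum length [DMS]. So LERW converges to this curve locally uniformly.

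The limit curve is simple, so the approximating curves are uniformly locally connected. Their uniformizing maps thus converge on $\overline{\mathbb D}$ [P, Corollary 2.4]. The tip and the root have one preimage each, and every other point has one on each arc between them. Hence $\tau_t$, $u_t$ and the positions of both sides of every point converge, uniformly for $t\in[t_0,t_1]$. So do the measures $\mu_t$.

*Step 3: tightness and condition (i).* Put $r_t=|F_t^{-1}|$, with $r_t=1$ on the cluster. Define
$$V_t=\mathcal A^m\{r_t\ge1/4\},\qquad W_t=\mathcal A^m\{1/4\le r_t\le1/2\}.$$
By Koebe's theorem, $\{r_t\ge1/4\}$ lies between the centered disks of radii $e^{\tau_t}$ and $7e^{\tau_t}$. Since $V_t$ has the same law for both processes, $\tau_t$ is tight for DLA. So are the maps $F_t$ and the occupation measures on $[t_0,t_1]$.

Let $E_K(t)=\{V_t\le K,\ W_t\ge1/K\}$. By Koebe's theorem again, for both processes $E_K$ holds throughout $[t_0,t_1]$ with probability at least $1-\epsilon_K$ for large $m$, where $\epsilon_K\to0$.

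Loewner's equation gives $d\log r_t\ge\frac13d\tau_t$ while $r_t\le1/2$. Each vertex is therefore counted in $W_t$ for a capacity time of at most $3\log2$. Since $V_t$ increases, we get the deterministic bound
$$\int1_{E_K(t)}\,d\tau_t\le3K^2\log2.$$

Let $Y=\int G\,dO^m_{\rm cap}$, where $G\geq0$ is continuous and supported on $t\in[t_0,t_1]$. With $1_{E_K}$ inserted, this integral is bounded by a constant $C_K$, and has the same mean for both processes by Step 1. Hence
$$\mathbb E^{\rm DLA}[Y\wedge x]\le\mathbb E^{\rm LERW}[Y\wedge C_K]+x\epsilon_K.$$
Send $m$, then $K$, then $x$ to infinity. By Step 2 and Proposition 2.1(a), the limit of $O^m_{\rm cap}$ has intensity at most $\mathbf P^+_{\rm cap}$. The argument allows all nonzero finite measures $\mu$, so it also proves (A). The bound for $O_{\rm len}$ is immediate from Steps 1 and 2.

*Step 4: condition (iii).* Consider
$$N_r=\int_{t_0}^{t_1}\iint_{|\theta-u_t|<r}|v(\theta-u_t)-v(\theta'-u_t)|\,\mu_t(d\theta)\,\mu_t(d\theta')\,d\tau_t.$$
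By Step 1, $N_r$ has the same mean for both processes. For LERW, (2.1) says that each pair of points contributes at most the total decrease of its gap. Thus $N_r\le2\pi(2t_1)^2$.

Fix $\epsilon>0$. By Step 2, for small $r$ and large $m$, with high probability no point older than $\epsilon$ is within $r$ of the tip. Each pair then contributes at most the decrease of its gap over a time interval of length $\epsilon$. This is uniformly small, again by Step 2. Bounded convergence gives $\lim_r\limsup_m\mathbb EN_r=0$.

For $\mu$ in a compact subset of $\mathcal M$, a fixed amount of mass lies at a fixed distance from any $u$. For $\theta'$ in that part and small $r$, the integrand is at least $\frac12|v(\theta-u_t)|$. This proves (3.1).

*Step 5: condition (ii).* This is the only use of Assumption 1.5. We claim that the position of the next particle is asymptotically uniform on $\mathbb T$, uniformly over clusters with $|\tau|\le A$.

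Start the walk at distance about $R'$ from $0$, with $R'$ large, and couple it to a nearby Brownian motion in a much larger disk. The Brownian hitting point is nearly uniform on $\mathbb T$.

Stop the Brownian motion when it first comes within $\epsilon$ of the cluster. With probability $1-o_\epsilon(1)$, it then makes a loop around its position, at a distance between $2\epsilon$ and $\sqrt\epsilon$, which persists under small perturbations. By planarity, both paths hit the cluster before completing their loops.

For large $m$, the remaining pieces of the two paths and the segment joining their starting points form a connected subset of the unexplored domain, of diameter $O(\sqrt\epsilon)$. By Beurling's estimate, its preimage in $\mathbb D$ has diameter $O_A(\epsilon^{1/4})$. This proves the claim.

The same estimate shows that $(\mu_t,u_t)$ changes by $o(1)$ while one edge is drawn. The martingale argument of Section 3.2 now gives (ii).

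*Step 6: identifying the field.* We need to recover a field from its area measure in all coordinates at once. The argument adapts [BSS] and [SW]. For a measure $\mathcal A$, put
$$\ell_\epsilon[\mathcal A](z)=\gamma^{-1}\log\mathcal A(B_\epsilon(z))-Q\log\epsilon-c_1.$$

For a whole-plane GFF $h$, the field $\ell_\epsilon[\mathcal A_h]-h_\epsilon$ is a rescaling of one stationary ergodic field with finite variance. Choose $c_1$ to center it. Then $\ell_\epsilon[\mathcal A_h]\to h$ in probability in $H^{-1}_{\rm loc}$. Along a deterministic sequence $\epsilon_j$, we get $\ell_{q\epsilon_j}[\mathcal A_h]\to h$ almost surely for all rational $q>0$. This persists after adding a continuous function, so it holds for the cone away from $0$.

A conformal map $F$ sends $B_\epsilon(z)$ to a set squeezed between disks of radii $(1\pm o(1))|F'(z)|\epsilon$. Use nonnegative test functions with small supports, and bound $|F'|$ above and below by rationals. We find that almost surely, for every conformal $F$ into $\mathbb C\setminus\{0\}$,
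$$\ell_{\epsilon_j}[F^*\mathcal A_h]\to h\circ F+Q\log|F'|.$$

By Steps 1 and 2, the pair $(F_t^*\mathcal A_h,\lim\mu^m_t)$ has the same law as for SLE$_2$. Hence so does $(\phi_t,\lim\mu^m_t)$. Proposition 2.1(a) gives the law of $\phi_t$ and proves (B). Finally, $2/(4-\kappa)=1$ and $|\sigma|=2\pi$. ∎

## 4 Proof of Theorem 3.1 conditional on two propositions

We first remove the additive constant $c$.

**Lemma 4.1.** *Fix $q<\infty$ and take $N$ large. Let $\mathcal K\subset\mathcal M$ be compact, and let $\mu_0$ be either $\mu_X$ or $|e^{i\theta}-e^{iu}|\mu_X$. Then*
$$w=\int1\{e^{\gamma c/2}\mu_0\in\mathcal K\}\,e^{(\pm1-1)c/\gamma}dc$$
*is bounded in $L^q$. In the second case, $|\mu_0|^{-1}\int|v(\theta-u)|\,d\mu_0$ is bounded in $L^p$.*

*Proof.* The constraint on total mass gives $w\le C(1+|\mu_0|^{4/\gamma^2})$. By compactness, if $w>0$ then $|\mu_0|\le C\min_j\mu_X(I_j)$ for one of finitely many families of disjoint closed arcs $I_1,\dots,I_N$. Since $\mathbb E\prod_j\mu_X(I_j)<\infty$, the first claim follows.

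For the second, $|v(\theta-u)|\,d\mu_0\le2\,d\mu_X$. The mass of an arc under $\mu_X$ has all moments of order in $(-\infty,4/\gamma^2)$ [RV]. Hölder's inequality finishes the proof. ∎

Fix a smooth $k:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $m_\epsilon(y)$ and $s_\epsilon(y)$ be the integrals of $k((\cdot-y)/\epsilon)$ against $\mu$ and $\sigma_\mu$. For smooth $\chi$, put
$$\Phi_\epsilon(\mu)=\epsilon\int\chi(y)\log m_\epsilon(y)\,dy.$$
Then $\int S\Phi_\epsilon(\mu,u)\,\sigma_\mu(du)=2\int\chi R_\epsilon\,dy$, where $R_\epsilon=\epsilon s_\epsilon/m_\epsilon$. Also,
$$T\Phi_\epsilon=A^\chi_\epsilon(\mu,u):=\int\frac{\chi(y)}{m_\epsilon(y)}\int k'\Big(\frac{\theta-y}\epsilon\Big)v(\theta-u)\,\mu(d\theta)\,dy.$$

**Proposition 4.2.** *For $\mu=\mu_X$, there are constants $b_\epsilon$, bounded away from $0$ and $\infty$, such that $\int\chi R_\epsilon\,dy-b_\epsilon\nu_X(\chi)\to0$ in $L^p$.*

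**Proposition 4.3.** *For $\mu=|e^{i\theta}-1|\mu_X$ and $u=0$, the variables $A^1_\epsilon$ are bounded in $L^p$, and each of their weak limit points is constant. Moreover, $A^\chi_\epsilon-\chi(0)A_\epsilon^1\to0$ in $L^p$, uniformly over rotations of $\chi$.*

*Proof of Theorem 3.1.* Let $\zeta$ be a compactly supported cylinder function. Apply (iii) to $\zeta\log(m_\epsilon(y)+x)$ with $x>0$. Integrate against $\epsilon\chi(y)\,dy$, and send $x\to0$. Dominated convergence applies by (i), Lemma 4.1 and the moment bounds for chaos. Using (ii), we obtain
$$\int\frac{2\zeta\int\chi R_\epsilon\,dy}{|\sigma_\mu|}\,dO_{\rm len}+\int\zeta A^\chi_\epsilon\,dO_{\rm cap}=-\int\Phi_\epsilon S\zeta\,dO_{\rm len}-\int\Phi_\epsilon T\zeta\,dO_{\rm cap}.\tag{4.1}$$

Chaos masses have positive and negative moments which grow at most polynomially in $1/\epsilon$. So every $L^q$ norm of $\log(m_\epsilon(y)/|\mu|)$ is $O(\log\epsilon^{-1})$. By (i), Lemma 4.1 and Hölder's inequality, the right side of (4.1) tends to $0$ in $L^1$.

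Choose a sequence $\epsilon\to0$ along which $b_\epsilon\to b>0$ and $A^1_\epsilon$ converges weakly to a constant $-b'$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge to $-b'$ in $L^p$. Take the same convex combinations of (4.1).

Adding $c$ to the field multiplies both $R_\epsilon$ and $\nu$ by $e^{-c/\gamma}$, and leaves $A^\chi_\epsilon$ unchanged. After integrating over $c$, the error in each term on the left is thus weighted by the variable $w$ of Lemma 4.1. Propositions 4.2 and 4.3 give convergence in $L^1$. Therefore, almost surely,
$$2b\int\zeta(\mu)\frac{\nu_\mu(\chi)}{|\sigma_\mu|}\,dO_{\rm len}=b'\int\zeta(\mu)\chi(u)\,dO_{\rm cap}.\tag{4.2}$$

The constants $b$ and $b'$ do not depend on the random measures or on the sign. The deterministic pair $(\mathbf P^+_{\rm len},\mathbf P^+_{\rm cap})$ satisfies (i)–(iii), as one sees by taking expectations in (2.3) for SLE. Substituting it into (4.2) gives $b'=(4-\kappa)b$. Countably many pairs $(\zeta,\chi)$ determine a Radon measure, so the theorem follows. ∎

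## 5 Proofs of Propositions 4.2 and 4.3

Neither statement is affected by adding an independent Gaussian constant to $X$. We may therefore assume that its covariance at arc distance $d$ is
$$-2\log\sin(d/2)=\int_0^\pi(r-d)_+\,\frac{dr}{2\sin^2(r/2)}.$$
Each kernel $(r-d)_+$ is the covariance of white noise integrated over arcs of length $r$. Splitting the integral at $\delta$ gives independent fields with $X=X_\delta+X^\delta$. We use the following standard facts [RV].

- The field $X_\delta$ has variance $2\log\delta^{-1}+O(1)$, and $\mathbb E(X_\delta(x)-X_\delta(y))^2\le C|x-y|/\delta$. Let $\xi$ be its oscillation on an arc of length $2\delta/K$, with $K\geq1$. Then $e^{C\xi}-1$ has $L^q$ norm $O_q(K^{-1/2})$. This remains true after tilting by a fixed exponential of $X_\delta(y)$.
- The restrictions of $X^\delta$ to sets at mutual distance at least $\delta$ are independent. Consider its chaos with parameter $a$, normalized to have Lebesgue mean. The mass of an arc of length comparable to $\delta$, divided by $\delta$, has bounded moments of every order in $(-\infty,1/a^2)$.

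### 5.1 The ratio of two chaos measures

*Proof of Proposition 4.2.* Let $n_\delta(y)$ be $e^{-X_\delta(y)/\gamma}$, normalized to have mean one. Then $n_\delta\,dy$ converges to a constant multiple of $\nu_X$ in $L^p$, since $p<\gamma^2$.

Split the field at $\delta=\epsilon$, and use
$$\gamma^2/4-(\gamma/2-1/\gamma)^2=1-1/\gamma^2.$$
We find that $R_\epsilon(y)$ is the product of $n_\epsilon(y)$, a factor $e^{O(1+\xi)}$, and a ratio of two chaos masses of $X^\epsilon$. Hence $\bar b_\epsilon:=\mathbb ER_\epsilon(y)$ is bounded above and below, and
$$\mathbb ER_\epsilon(y)^p\le C\epsilon^{-p(p-1)/\gamma^2}.$$

Now take $\delta=K\epsilon$, and divide $\mathbb T$ into arcs of length comparable to $\delta$. Sort the arcs into a bounded number of classes, so that the contributions within each class are independent given $X_\delta$. The von Bahr–Esseen inequality gives
$$\mathbb E\Big|\int\chi\,\big(R_\epsilon-\mathbb E[R_\epsilon\mid X_\delta]\big)\,dy\Big|^p\le C_K\,\epsilon^{(p-1)(1-p/\gamma^2)}\to0.$$

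Freezing $X_\delta$ on $[y-\epsilon,y+\epsilon]$ shows that
$$\mathbb E[R_\epsilon(y)\mid X_\delta]=b_{\epsilon,K}\,n_\delta(y)\,(1+e(y)),$$
where $b_{\epsilon,K}$ is deterministic and $|e(y)|\le e^{C\xi}-1$. Taking expectations gives $b_{\epsilon,K}=\bar b_\epsilon(1+O(K^{-1/2}))$.

Finally,
$$\int|e|\,n_\delta\le\Big(\int|e|^qn_\delta\Big)^{1/q}\Big(\int n_\delta\Big)^{1-1/q}.$$
We have $\mathbb E\int|e|^qn_\delta=O(K^{-q/2})$, and $\int n_\delta$ has bounded moments of every order in $(0,\gamma^2)$. For large $q$, Hölder's inequality bounds the $L^p$ norm of the left side by $CK^{-1/2}$. Send $\epsilon\to0$ and then $K\to\infty$. ∎

### 5.2 The transport term

*Proof of Proposition 4.3.* Let $J\subset I$ be arcs of comparable length. Splitting the field at their scale shows that $\mu_X(I)/\mu_X(J)$ is bounded in $L^p$.

Put $I_y=[y-\epsilon,y+\epsilon]$. Choose an arc $J_y\subset[y-\epsilon/2,y+\epsilon/2]$ of length $\epsilon/4$, as far from $0$ as possible. Then
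$$C^{-1}(\epsilon+|y|)\,\mu_X(J_y)\le m_\epsilon(y)\le\mu(I_y)\le C(\epsilon+|y|)\,\mu_X(I_y).\tag{5.1}$$
Comparing $I_y$ and $I_0$ through chains of arcs of doubling length gives
$$\big\|\log\big(m_\epsilon(y)/m_\epsilon(0)\big)\big\|_p\le C\log(2+|y|/\epsilon).$$

Choose a smooth $v_\epsilon$ which equals $v$ for $|y|\ge2\epsilon$, with $|v_\epsilon|\le C/(\epsilon+|y|)$ and $|v_\epsilon'|\le C/(\epsilon+|y|)^2$. Write $v(\theta)=v_\epsilon(y)+(v(\theta)-v_\epsilon(y))$. Since $\int k'((\theta-y)/\epsilon)\,d\mu=-\epsilon m_\epsilon'(y)$, integration by parts yields
$$A^\chi_\epsilon=\int\Big[\epsilon(\chi v_\epsilon)'(y)\log\frac{m_\epsilon(y)}{m_\epsilon(0)}+\chi(y)B_\epsilon(y)\Big]dy,$$
where
$$B_\epsilon(y)=\frac1{m_\epsilon(y)}\int k'\Big(\frac{\theta-y}\epsilon\Big)\big(v(\theta)-v_\epsilon(y)\big)\,\mu(d\theta).$$

For $|y|>3\epsilon$, use $|v(\theta)-v(y)|\le C\epsilon/y^2$. For $|y|\le3\epsilon$, use $|v|\,d\mu\le2\,d\mu_X$. In both cases, (5.1) gives $\|B_\epsilon(y)\|_p\le C\epsilon/(\epsilon+|y|)^2$. So the integrand in $A^1_\epsilon$ has $L^p$ norm at most
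$$\frac{C\epsilon\log(2+|y|/\epsilon)}{(\epsilon+|y|)^2}.$$
This bound has a uniformly bounded integral, which proves boundedness in $L^p$. The same estimates give $\|A^\chi_\epsilon-\chi(0)A^1_\epsilon\|_p=O(\epsilon\log^2\epsilon)$.

For fixed $r>0$, the contribution of $|y|>r$ tends to zero in $L^p$. Any weak limit point of $A^1_\epsilon$ is therefore a function of $\mu|_{[-2r,2r]}$ modulo multiplicative constants, for every $r$. It is thus unchanged when we add to $X$ a smooth function that is constant near $0$.

Such functions are dense in the Cameron–Martin space $H^{1/2}(\mathbb T)$, because points have zero logarithmic capacity. By the Gaussian zero–one law, the limit point is constant. ∎

## 6 Open problems

**Problem 6.1.** Is there uniqueness in law for local solutions of (1.2) with the marginal laws found above? Theorem 1.3 gives the two continuum constructions a common equation. Showing that they agree, as asked in [AM], appears to need a result of this kind.

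**Problem 6.2.** Are the limits in Theorem 1.6 local? The history of DLA depends on harmonic measure to microscopic precision, and one must show that the limit retains no information about the unexplored field.

**Problem 6.3.** Extend Theorem 1.3 to $\eta=3\gamma^2/16-1/2$, where boundary length is also destroyed. Describe the driving measure for $\eta=3/\gamma^2-1/2$ and $\gamma\le1$, where the chaos $\nu$ degenerates.

## References

[AM] M. Ang, D. Mithal. Quantum Loewner evolution in quantum natural time: phases and Markov properties. arXiv:2605.03385.

[ARS] M. Ang, G. Remy, X. Sun. FZZ formula of boundary Liouville CFT via conformal welding. arXiv:2104.09478.

[AY] M. Ang, P. Yu. Radial conformal welding in Liouville quantum gravity. arXiv:2411.19810.

[BSS] N. Berestycki, S. Sheffield, X. Sun. Equivalence of Liouville measure and Gaussian free field. arXiv:1410.5407.

[DMS] B. Duplantier, J. Miller, S. Sheffield. Liouville quantum gravity as a mating of trees. *Astérisque* 427, 2021.

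[GP] E. Gwynne, J. Pfeffer. External diffusion-limited aggregation on a spanning-tree-weighted random planar map. arXiv:1901.06860.

[H] N. Holden. The Tutte embedding of tree-weighted planar maps converges to Liouville quantum gravity. arXiv:2610.10501.

[HY] N. Holden, P. Yu. The circle packing and Riemann uniformization embedding of tree-weighted planar maps converge to Liouville quantum gravity. arXiv:2610.10505.

[Mi] D. Mithal. Internal diameter bounds for DLA on random planar maps under invariance principles. arXiv:2611.18540.

[MS] J. Miller, S. Sheffield. Quantum Loewner evolution. *Duke Math. J.* 165, 2016.

[O] OpenAI. A linear clock for random walk on tree-weighted planar maps. Preprint, github.com/openai/math, 2026.

[P] C. Pommerenke. *Boundary Behaviour of Conformal Maps.* Springer, 1992.

[RV] R. Rhodes, V. Vargas. Gaussian multiplicative chaos and applications: a review. *Probab. Surveys* 11, 2014.

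[SW] S. Sheffield, M. Wang. Field-measure correspondence in Liouville quantum gravity almost surely commutes with all conformal maps simultaneously. arXiv:1605.06171.

[V] S. Vihko. Reconstruction of log-correlated fields from multiplicative chaos measures. arXiv:2408.17219.
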